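\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rd}{{\rm d}}
\newcommand{\cD}{{\cal D}}
\newcommand{\sD}{{\sf D}}
\newcommand{\sg}{{\sf g}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE\bf A Higgs Mechanism for Every Spin and Depth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct a Higgs mechanism for every totally symmetric bosonic gauge field on de Sitter space, of any spin $s$ and depth $t$, including the massless graviton. This extends the partially massless superconductor of Hinterbichler and Joyce, which requires a scalar gauge parameter. When the parameter carries indices, the symmetry cannot act on a finite covariant multiplet by phases, but it can act by shears. A scalar and a rank-$t$ tensor then form a fracton multiplet with a polynomial action. When the scalar condenses, the gauge field absorbs the tensor, leaving exactly one massive spin-$s$ field and one radial mode. This spectrum is unitary once the squared mass has shifted by more than $t(t+D-3)H^2$, which is possible at arbitrarily weak coupling. For spin 2 the interactions introduce no additional degree of freedom, and we find a solution along which the graviton mass falls from above the Higuchi bound to zero with no ghost, gradient instability or superluminal mode.
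\end{abstract}

\tableofcontents

\section{Introduction}

Much of what a gauge field can do is decided by the matter to which it couples. The same photon mediates a long-range force in vacuum and is massive inside a superconductor, and a single order parameter tells the two situations apart. For the graviton and its higher-spin relatives, it is much less clear what should play the role of this order parameter.

De Sitter (dS) space is a good place to ask, because it has an unusually large supply of gauge fields~\cite{Deser,Zinoviev}. A spin-$s$ field acquires a gauge invariance at each of the masses
\be
m^2_{s,t}=(s-t-1)(s+t+D-4)H^2\,,\qquad t=0,\ldots,s-1\,.
\label{eq:pmmass}
\ee
The depth $t$ is the rank of the gauge parameter. The field is massless for $t=s-1$ and partially massless (PM) otherwise.

Hinterbichler and Joyce~\cite{HJ} found an order parameter for the PM graviton, $(s,t)=(2,0)$. It is a complex scalar with a fractonic symmetry $\Phi\mapsto e^{i\alpha(x)}\Phi$, and its condensation makes the graviton fully massive. They also sketched the extension to higher spins with $t=0$. The remaining depths, and the massless graviton in particular, were left open, with two obstacles identified. One is that fractons with vector or tensor charges are hard to make covariant. The other is that for $t\geq1$ a small mass shift lands in the non-unitary range below the Higuchi bound~\cite{Higuchi}. Even for $t=0$, their action contains $\log\Phi$ and cannot be expanded about the symmetric point.

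Here we give a construction that covers all $s$ and $t$. The charged matter consists of a real scalar $\sigma$ and a traceless rank-$t$ tensor $\chi$, on which the gauge parameter acts by a shear, $\chi\mapsto\chi+q\,\epsilon\,\sigma$. Our main result is a local, covariant, gauge-invariant and polynomial action for this multiplet, the gauge field and their auxiliary fields. About $\sigma=0$, its quadratic part describes the depth-$t$ gauge field and a scalar. About a condensate $\sigma=v$, it describes a radial scalar and a single spin-$s$ field of mass
\be
m^2=m^2_{s,t}+q^2v^{2N}\,,
\label{eq:main}
\ee
where $N$ is a fixed integer. No expansion in $q$ or $H$ is involved. The mass can therefore be put above the Higuchi bound, and we will see that this is compatible with weak coupling. For $s\geq3$ the interacting theory is to be understood as an effective field theory (EFT).

For spin 2 we can go beyond the vacuum. We show that the constraints survive the interactions, and that the dynamics of $\sigma$ can carry the graviton through the whole forbidden mass range without producing a ghost.

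Several ingredients come from earlier work. From~\cite{HJ} we take the strategy of realizing the reducibility parameters on matter and letting the condensate multiply a tuned mass term. The free massive action is due to Zinoviev~\cite{Zinoviev}. Its splitting into a gauge field and a shift-symmetric field at the masses~\eqref{eq:pmmass} is also known~\cite{Zinoviev,Bianchi,dRHJ,Shift}, although there the mass is a parameter and there is no order parameter. Graviton masses in dS have been obtained from scalars that act as coordinates~\cite{Iglesias,Alberte}. Masses that depend on a scalar field or on time were studied in~\cite{Huang} and~\cite{Blas} respectively, and we compare with both in Section~\ref{sec:spin2}. A different mechanism, in which the Goldstone mode is a two-particle state, operates at loop level in anti-de Sitter (AdS) space~\cite{Porrati,GPZ} and has recently been studied for late-time currents in dS~\cite{Sleight,Baumann}. The mechanism below works at tree level.

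\paragraph{Outline:} Section~\ref{sec:fractons} determines how the symmetry can act on matter and introduces the multiplet. Section~\ref{sec:spin2} treats spin 2 at both depths. Section~\ref{sec:HS} establishes the main result for all spins and depths. Section~\ref{sec:conc} collects open questions.

\paragraph{Conventions:} The background is dS space of dimension $D\geq4$ and radius $1/H$, with mostly plus signature and $R_{\mu\nu}=(D-1)H^2g_{\mu\nu}$. Indices are symmetrized with weight one, and a superscript $T$ denotes the traceless part. The mass scale that accompanies the matter fields is set to one.

\section{De Sitter tensor fractons}
\label{sec:fractons}

A depth-$t$ gauge field $A$ transforms as $\delta A=\cD\epsilon$, where $\epsilon$ is symmetric and traceless of rank $t$, and $\cD$ is a differential operator of order $s-t$. For spin 2,
\be
(\cD\epsilon)_{\mu\nu}=(\nabla_\mu\nabla_\nu+H^2g_{\mu\nu})\epsilon\quad(t=0)\,,\qquad
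(\cD\epsilon)_{\mu\nu}=2\nabla_{(\mu}\epsilon_{\nu)}\quad(t=1)\,.
\ee
The general operator is given in~\eqref{eq:calD}. The reducibility parameters, which solve $\cD\epsilon=0$, form a finite-dimensional space ${\cal V}$. It is the irreducible $\mathfrak{so}(1,D)$ representation with two-row Young diagram $[s-1,t]$~\cite{SV,Shift}. Since the gauge transformations commute, we look for matter on which ${\cal V}$ acts as an abelian group.

\subsection{Phases and shears}

Consider finitely many tensor fields $\Psi$ that transform linearly, pointwise and covariantly,
\be
\delta\Psi(x)=T_x(\epsilon)\Psi(x)\,,\qquad [T_x(\epsilon),T_x(\epsilon')]=0\,,\qquad \epsilon,\epsilon'\in{\cal V}\,.
\ee
The matrix $T_x(\epsilon)$ may involve any number of derivatives of $\epsilon$. We claim that \emph{for $t\geq1$ every $T_x(\epsilon)$ is nilpotent.}

Commuting matrices can be made simultaneously triangular over $\mathbb{C}$. Their joint eigenvalues form a finite set of linear functionals on ${\cal V}$, and by covariance the Lorentz group that fixes $x$ permutes this set. A connected group acts trivially on a finite set, so each functional is Lorentz invariant. Under the Lorentz algebra, $[s-1,t]$ branches into the diagrams $[a,b]$ with $s-1\geq a\geq t\geq b\geq0$. A singlet occurs only if $t=0$. For $t\geq1$ all the eigenvalues therefore vanish, which proves the claim.

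This explains the first obstacle. A nonzero nilpotent matrix does not generate a phase rotation, so the complex scalar of~\cite{HJ} has no finite-component analogue with $t\geq1$. It also tells us what to use instead. We take a real scalar $\sigma$ and a symmetric traceless rank-$t$ tensor $\chi$, transforming as
\be
\begin{pmatrix}\sigma\\ \chi\end{pmatrix}\mapsto
\begin{pmatrix}1&0\\ q\,\epsilon(x)&1\end{pmatrix}
\begin{pmatrix}\sigma\\ \chi\end{pmatrix}\,.
\label{eq:shear}
\ee
This action is linear, abelian and covariant for every $t$. For $t=0$ it is a contraction of the rotation that mixes ${\rm Re}\,\Phi$ with ${\rm Im}\,\Phi$.

The ratio $\theta\equiv\chi/\sigma$ shifts by $q\epsilon$. In the spirit of~\cite{Pretko,HJ}, we define a covariant derivative by acting on it with $\cD$ and clearing denominators,
\be
\sD\equiv\sigma^{s-t+1}\Big[\cD\Big(\frac{\chi}{\sigma}\Big)-qA\Big]\,.
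\label{eq:covD}
\ee
The $j$th derivative of $\chi/\sigma$ is a polynomial divided by $\sigma^{j+1}$, so $\sD$ is a polynomial in the fields and their derivatives. With $A=0$ it is invariant under~\eqref{eq:shear} for $\epsilon\in{\cal V}$. With $A\mapsto A+\cD\epsilon$ it is invariant for arbitrary $\epsilon(x)$. For the massless graviton,
\be
\sD_{\mu\nu}=2\sigma\nabla_{(\mu}\chi_{\nu)}-2\chi_{(\mu}\nabla_{\nu)}\sigma-q\sigma^2h_{\mu\nu}\,,
\label{eq:D21}
\ee
and for the PM graviton,
\be
\sD_{\mu\nu}=\sigma^2(\nabla_\mu\nabla_\nu+H^2g_{\mu\nu})\chi-2\sigma\nabla_{(\mu}\sigma\nabla_{\nu)}\chi
-\sigma\chi\nabla_\mu\nabla_\nu\sigma+2\chi\nabla_\mu\sigma\nabla_\nu\sigma-q\sigma^3h_{\mu\nu}\,.
\label{eq:D20}
\ee

\subsection{Symmetry breaking}
\label{sec:ssb}

The configuration $\sigma=\chi=0$ is fixed by~\eqref{eq:shear}. A condensate $\sigma=v\neq0$ breaks all of ${\cal V}$, since then $\delta\chi=qv\epsilon$. Thus $\sigma$ is the order parameter, $\theta$ is the Goldstone field, and an ordinary potential $V(\sigma)$ selects the phase.

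\paragraph{The symmetric point:} Our actions will be analytic at $\sigma=0$, but $\chi$ will have no kinetic term there. This cannot be improved, because for $s\geq2$ an unbroken vacuum has no charged states at all.

To make this precise, take a quantum theory with a positive Hilbert space and a dS-invariant vacuum $\Omega$ with the usual thermal property~\cite{GH,BB}. That is, $\Omega$ is cyclic and separating for the field algebra of each static patch, and the modular group consists of the boosts that preserve the patch. Suppose that ${\cal V}$ is represented by unitaries $U(\epsilon)$ that fix $\Omega$, map each of these algebras to itself, and obey $U(\Lambda)U(\epsilon)U(\Lambda)^{-1}=U(\Lambda\epsilon)$ for isometries $\Lambda$.

Such a unitary commutes with the map ${\cal O}\Omega\mapsto{\cal O}^\dagger\Omega$, and hence with the modular group, as is familiar for internal symmetries~\cite{Haag}. It follows that $U(\Lambda\epsilon-\epsilon)=1$ for every boost $\Lambda$ and every $\epsilon$. For $s\geq2$ the vectors $\Lambda\epsilon-\epsilon$ span a nonzero invariant subspace of ${\cal V}$, which by irreducibility is all of ${\cal V}$. The symmetry therefore acts trivially.

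\section{Higgsing the graviton}
\label{sec:spin2}

We begin with spin 2, where no auxiliary fields are needed and the interacting theory can be analyzed directly.

\subsection{Higgs phase}

The Fierz--Pauli Lagrangian is $\frac12h^{\mu\nu}({\cal E}_{\mu\nu}-m^2K_{\mu\nu})$, where $K_{\mu\nu}\equiv h_{\mu\nu}-g_{\mu\nu}h$ and
\be
{\cal E}_{\mu\nu}=\Box h_{\mu\nu}-2\nabla^\lambda\nabla_{(\mu}h_{\nu)\lambda}+\nabla_\mu\nabla_\nu h
+g_{\mu\nu}\nabla^\rho\nabla^\lambda K_{\rho\lambda}+(D-1)H^2(2h_{\mu\nu}-g_{\mu\nu}h)\,.
\ee
Using~\eqref{eq:D21} for $t=1$ or~\eqref{eq:D20} for $t=0$, we couple the gauge field to matter through
\be
S=\int\rd^Dx\sqrt{-g}\bigg[\frac12h^{\mu\nu}\big({\cal E}_{\mu\nu}-m^2_{2,t}K_{\mu\nu}\big)
-\frac12\Big(\sD_{\mu\nu}\sD^{\mu\nu}-(\sD^\mu{}_\mu)^2\Big)-\frac12(\nabla\sigma)^2-V(\sigma)\bigg]\,.
\label{eq:S2}
\ee
Each term is gauge invariant. Wherever $\sigma\neq0$, the algebraic choice $\epsilon=-\chi/(q\sigma)$ sets $\chi=0$. In this unitary gauge the full action is
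\be
S=\int\rd^Dx\sqrt{-g}\bigg[\frac12h^{\mu\nu}\big({\cal E}_{\mu\nu}-WK_{\mu\nu}\big)-\frac12(\nabla\sigma)^2-V\bigg]\,,
\qquad W(\sigma)\equiv m^2_{2,t}+q^2\sigma^{6-2t}\,.
\label{eq:S2u}
\ee
About a minimum $\sigma=v\neq0$ we find a Fierz--Pauli field with $m^2=W(v)$ and a scalar with $m_\sigma^2=V''(v)$. In particular, the massless graviton absorbs $\chi_\mu$ and becomes a unitary massive field when $q^2v^4>(D-2)H^2$.

\subsection{Nonlinear constraints}

Assume $\sigma\neq0$ and write $w\equiv1/W$. The graviton equation of motion is ${\cal E}_{\mu\nu}=WK_{\mu\nu}$, and ${\cal E}_{\mu\nu}$ obeys the identities
\be
\nabla^\mu{\cal E}_{\mu\nu}=0\,,\qquad {\cal E}^\mu{}_\mu=(D-2)(\nabla^\mu\nabla^\nu+H^2g^{\mu\nu})K_{\mu\nu}\,.
\ee
The first gives the $D$ constraints $\nabla^\mu(WK_{\mu\nu})=0$. In the second we write $K_{\mu\nu}=w\,(WK_{\mu\nu})$, so that both derivatives must act on $w$. The trace of the equation of motion then becomes
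\be
z^{\mu\nu}K_{\mu\nu}=0\,,\qquad z_{\mu\nu}\equiv g_{\mu\nu}-(D-2)\big(\nabla_\mu\nabla_\nu+H^2g_{\mu\nu}\big)w\,.
\label{eq:zmunu}
\ee
This constraint is algebraic in $h_{\mu\nu}$ for any profile of the condensate. It replaces the Fierz--Pauli condition $h=0$.

To count degrees of freedom with $\sigma$ dynamical, use the flat slicing with scale factor $a=e^{Hx^0}$. In the Hamiltonian form of linearized gravity, $h_{00}$ and $h_{0i}$ multiply mutually commuting linear constraints. The constraint ${\cal C}_0$ that goes with $h_{00}$ contains the momenta $\pi^{ij}$ only through the undifferentiated trace $H\pi^{ii}$. The mass term makes $h_{0i}$ an auxiliary field, but it is linear in $h_{00}$, which now imposes
\be
{\cal C}={\cal C}_0-a^{D-3}W(\sigma)h_{ii}=0\,.
\ee
The bracket of ${\cal C}_0$ with $h_{ii}$ is an undifferentiated delta function. The two cross terms in $\{{\cal C}(\vec x),{\cal C}(\vec y)\}$ therefore cancel, and the bracket vanishes. Preservation of ${\cal C}$ then gives a secondary constraint that does not involve $h_{00}$. It is independent of ${\cal C}$, since the two linearize about the Higgs vacuum to the two Fierz--Pauli constraints. Together they remove one of the $D(D-1)/2$ canonical pairs in $h_{ij}$. The interacting theory thus has no modes beyond those of a massive graviton and $\sigma$.

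\subsection{Crossing the Higuchi gap}

A constant condensate with $0<W<(D-2)H^2$ gives the graviton a ghost, so one might expect every solution that leads from the Higgs phase to the massless phase to have one too. However, \eqref{eq:zmunu} involves derivatives of $W$ as well as its value. Blas, Comelli, Nesti and Pilo~\cite{Blas} observed, for prescribed masses in $D=4$, that a suitable time dependence allows a ghost-free massless limit. We show that the Higgs field can supply such a time dependence by itself, while keeping the gradient terms healthy.

\paragraph{Fluctuations:} Let $d\equiv D-1$ and $n\equiv D-2$. Any solution of $\ddot\sigma+dH\dot\sigma+V'=0$ with $h_{\mu\nu}=0$ solves the full equations. The fluctuation of $\sigma$ is canonically normalized and decouples from $h_{\mu\nu}$ at quadratic order. Consider graviton modes of comoving momentum $k\neq0$, and write $p=k/a$.

The tensor modes are $h_{ij}=a^2\gamma_{ij}$. The vector modes are $h_{0i}=B_i$ and $h_{ij}=2a^2\partial_{(i}E_{j)}$. Their Lagrangians are
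\begin{align}
L_2&=\tfrac12a^d\big[\dot\gamma_{ij}^2-(p^2+W)\gamma_{ij}^2\big]\,,\\
L_1&=a^d\Big[p^2\Big(a\dot E_i-\frac{B_i}{a}\Big)^2+W\Big(\frac{B_i^2}{a^2}-k^2E_i^2\Big)\Big]
\ \to\ \frac{a^dk^2W}{p^2+W}\big[\dot E_i^2-(p^2+W)E_i^2\big]\,,
\end{align}
where the last step eliminates $B_i$. Both sectors are healthy and luminal for $W>0$.

For the scalar modes, set $h_{00}=-2\alpha$, $h_{0i}=\partial_i\beta$ and $h_{ij}=2a^2(\zeta\delta_{ij}+\partial_i\partial_jE)$. In terms of $U\equiv\dot\zeta-H\alpha$ and $T\equiv d\,\zeta-k^2E$,
\be
\begin{aligned}
a^{-d}L_0={}&2n\Big[-d\,U^2+2U(d\,\dot\zeta-\dot T)-2p^2U\beta+(n-1)p^2\zeta^2+2p^2\alpha\zeta\Big]\\
&+W\Big[p^2\beta^2+4\alpha T+4n\zeta T-2nd\,\zeta^2\Big]\,.
\end{aligned}
\ee
The first line is the linearized Einstein--Hilbert term and the second is the mass term.

We reduce this in three steps. First, substitute $\alpha=(\dot\zeta-U)/H$. Since $a^dp^2\propto a^{n-1}$, the resulting $p^2\zeta\dot\zeta$ term cancels the $p^2\zeta^2$ term up to a total derivative. Second, eliminate $\beta$ using its equation $\beta=2nwU$. Third, substitute $\zeta=y-nHwU$, which cancels the $p^2U^2$ term. After integrating by parts,
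\be
a^{-d}L_0=\frac{4WT}{H}\big(\dot y+nHy-zU\big)+2nd\Big[2U(\dot y+nHy)-zU^2-Wy^2\Big]-\frac{4n}{H}p^2Uy\,,
\ee
where
\be
z\equiv1-nH^2w+nH\dot w\,.
\label{eq:z}
\ee
This is the spatial eigenvalue of the tensor in~\eqref{eq:zmunu}, $z_{ij}=z\,g_{ij}$. For $z\neq0$ the multiplier $T$ fixes $U$ algebraically. Defining $Y\equiv a^ny$ and integrating by parts once more, we obtain
\be
L_0=\frac{2nd\,a^{2-d}}{z}\Big[\dot Y^2-\big(c_s^2p^2+zW\big)Y^2\Big]\,,\qquad c_s^2=1+\frac{\dot z}{dHz}\,.
\label{eq:L0}
\ee
If $W$, $z$ and $c_s^2$ are positive, every graviton mode has a positive quadratic Hamiltonian at every $k$.

For constant $W$, the condition $z>0$ is the Higuchi bound. In $D=4$, the equation $z=0$ agrees with the degenerate case found in Eq.~(6.28) of~\cite{Blas}. Inside the gap, $z>0$ requires $\dot W<0$, so an expanding patch can cross it only toward smaller mass.

\paragraph{An exact crossing:} Take $t=1$. Define $\sigma_*$ by $q^2\sigma_*^4=2nH^2$ and let $\rho\equiv\sigma^4/\sigma_*^4$. Then $W=2nH^2\rho$, and the gap is $0<\rho<\frac12$. Choose the polynomial potential determined by
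\be
V'=-f\,(f'+dH)\,,\qquad f(\sigma)\equiv-\frac H8\,\sigma(1-\rho)(2-\rho)\,.
\label{eq:V}
\ee
Only a neighborhood of $0\leq\rho\leq2$ is used, and $V$ may be changed at will outside it. In this range $f'=-\frac H8(9\rho^2-15\rho+2)\geq-H$, so $V'$ has the sign of $-f$. The potential therefore has a local minimum at $\rho=0$, where the graviton is massless, and another at $\rho=2$, where $m^2=4nH^2$. A barrier at $\rho=1$ separates them.

By construction, every solution of $\dot\sigma=f(\sigma)$ solves the field equation. In terms of $\rho$ this flow is
\be
\dot\rho=-\frac H2\,\rho(1-\rho)(2-\rho)\,.
\ee
Substituting into~\eqref{eq:z} and~\eqref{eq:L0} gives
\be
z=\frac{1+\rho}{4}\,,\qquad c_s^2=1-\frac{\rho(1-\rho)(2-\rho)}{2d\,(1+\rho)}\,.
\ee
The solution with $0<\rho<1$ rolls from the top of the barrier, where $W$ is twice the Higuchi value, to the massless vacuum. At all times it satisfies
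\be
z\geq\frac14\,,\qquad 1-\frac1{4d}\leq c_s^2\leq1\,.
\ee
It thus crosses the entire gap with no ghost, no gradient instability and no superluminal mode. The solution with $1<\rho<2$ joins the barrier to the Higgs vacuum. It is also free of ghosts and gradient instabilities, although its $c_s^2$ is slightly above one.

\subsection{Relation to massive gravity}

The graviton multiplet $(\sigma,\chi_\mu)$ has a nonlinear origin. Take $D+1$ scalars $\Phi^A$ in the vector representation of an internal $SO(1,D)$, with $\sigma^2\equiv\Phi\cdot\Phi>0$. Couple them to a dynamical metric $\hat g_{\mu\nu}$ by
\be
S=\int\rd^Dx\sqrt{-\hat g}\bigg[\frac{M_*^2}{2}\Big(\hat R-(D-1)(D-2)H^2+q^2\sigma^4\big[(\tr{\cal K})^2-\tr{\cal K}^2\big]\Big)-\frac12(\partial\sigma)^2-V\bigg]\,,
\ee
where ${\cal K}=1-\sqrt{\hat g^{-1}\hat f}$ and $\hat f_{\mu\nu}=H^{-2}\partial_\mu(\Phi/\sigma)\cdot\partial_\nu(\Phi/\sigma)$. This is the mass-varying version~\cite{Huang} of dRGT gravity~\cite{dRGT}, with a dS reference metric~\cite{dRRP}.

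Let $X^A(x)$ be the embedding of dS in flat space, and set
\be
\hat g_{\mu\nu}=g_{\mu\nu}+\frac{2h_{\mu\nu}}{M_*}\,,\qquad
\Phi^A=H\sigma X^A\Big(x+\frac{2\theta}{qM_*}\Big)=H\Big(\sigma X^A+\frac{2\chi^\mu\partial_\mu X^A}{qM_*}+\cdots\Big)\,.
\ee
Then $q\sigma^2M_*{\cal K}_{\mu\nu}=-\sD_{\mu\nu}+{\cal O}(1/M_*)$, and the action tends to~\eqref{eq:S2} with $t=1$ as $M_*\to\infty$. So $\sigma$ and $\chi_\mu$ are the normal and tangential parts of a hedgehog condensate, and the shear is the limit of its internal rotation.

\section{Arbitrary spin and depth}
\label{sec:HS}

For $s\geq3$ a massive field needs auxiliary fields~\cite{SH}, and the mass enters the action in more than one term. We first put the free action in a form that is polynomial in $m^2$, and then couple it to the fractons.

\subsection{Massive and partially massless spin-$s$}

The action in this subsection is that of~\cite{Zinoviev} with rescaled fields, arranged in the manner of~\cite{Metsaev}. We include a derivation because its dependence on $m^2$ is essential for what follows.

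Write symmetric tensors as polynomials in a vector $u^\mu$. For rank-$k$ tensors, let $\phi\cdot\phi'$ be $k!$ times their full contraction, and let $(\phi,\phi')$ be its spacetime integral. Define
\be
\grad=u^\mu\nabla_\mu\,,\qquad \dv=\nabla^\mu\frac{\partial}{\partial u^\mu}\,,\qquad \sg=u^2\,,\qquad \tr=\partial_u^2\,,
\ee
so that $\grad^\dagger=-\dv$ and $\sg^\dagger=\tr$. We also use the numbers
\be
\nu_k=D+2k-4\,,\qquad c_k=k(k+D-2)\,,\qquad \ell_k=k(k+D-3)\,.
\ee
On rank $k$, let ${\sf c}=c_k-\sg\tr$. The Lichnerowicz operator $\Delta_L=-\Box+H^2{\sf c}$ commutes with the four operators above, whose nonzero commutators on rank $k$ are~\cite{HW}
\be
[\tr,\sg]=4k+2D\,,\quad[\tr,\grad]=2\dv\,,\quad[\dv,\sg]=2\grad\,,\quad[\dv,\grad]=-\Delta_L+2H^2{\sf c}\,.
\label{eq:alg}
\ee

\paragraph{Action:} Take double-traceless fields $\phi_0,\ldots,\phi_s$ and traceless parameters $\xi_0,\ldots,\xi_{s-1}$, labeled by rank. Terms with a field or parameter outside these ranges are omitted. Define
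\be
r_k=\frac{\ell_s-\ell_k}{\nu_{k+1}}\big(m^2-m^2_{s,k}\big)\,,\qquad Z_k=\prod_{j=k}^{s-1}r_j\,,\qquad \mu^2=m^2-2H^2c_{s-1}\,,
\label{eq:rk}
\ee
with $r_s=0$ and $Z_s=1$. Using $m^2_{s,k}=(\ell_{s-1}-\ell_k)H^2$, $\ell_{k+1}-\ell_k=\nu_{k+1}$ and $\ell_{k+1}+\ell_k=2c_k+D-2$, one finds
\be
r_k-\frac{\nu_{k+2}}{\nu_{k+1}}r_{k+1}=\mu^2+2H^2c_k\,.
\label{eq:rec}
\ee
The St\"uckelberg transformation is $\delta\phi=G\xi$, with
\be
(G\xi)_k=\xi_k+\grad\xi_{k-1}-\frac{r_{k-1}}{\nu_{k-1}}\,\sg\,\xi_{k-2}\,.
\ee
We give fields the inner product $\langle\phi,\phi'\rangle=\sum_kZ_k(\bar\phi_k,\phi'_k)$, where $\bar\phi=(1-\frac14\sg\tr)\phi$, and parameters the inner product $\langle\xi,\xi'\rangle=\sum_kZ_{k+1}(\xi_k,\xi'_k)$. Both are nondegenerate away from the masses~\eqref{eq:pmmass}. Since $\tr\bar\phi_{k+2}=-\frac12\nu_{k+1}\tr\phi_{k+2}$, the adjoint $C\equiv G^\dagger\phi$ is
\be
C_k=-\big(\dv-\tfrac12\grad\tr\big)\phi_{k+1}+r_k\phi_k^T+\tfrac12\tr\phi_{k+2}\,.
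\label{eq:C}
\ee

By~\eqref{eq:alg}, the rank-$k$ contribution to $\langle G\xi,G\xi\rangle$ is $Z_k$ times
\be
\begin{aligned}
&\big(\xi_{k-1},(\Delta_L-2H^2c_{k-1})\xi_{k-1}\big)+(\xi_k,\xi_k)-\frac{\nu_k}{\nu_{k-1}}r_{k-1}^2(\xi_{k-2},\xi_{k-2})\\
&\qquad-2(\dv\xi_k,\xi_{k-1})+2r_{k-1}(\dv\xi_{k-1},\xi_{k-2})\,.
\end{aligned}
\ee
The second line cancels in the sum over $k$, because $Z_kr_{k-1}=Z_{k-1}$. The first line, together with~\eqref{eq:rec}, gives $G^\dagger G=\Delta_L+\mu^2$. Since $\Delta_L$ commutes with $G$, the action
\be
S_{m^2}[\phi]=-\tfrac12\big\langle\phi,(\Delta_L+\mu^2)\phi\big\rangle+\tfrac12\langle C,C\rangle
\label{eq:Sfree}
\ee
is invariant under $\delta\phi=G\xi$. We choose its density to be
\be
{\cal L}(m^2;\phi)=-\frac12\sum_{k=0}^sZ_k\Big[\nabla_\mu\bar\phi_k\cdot\nabla^\mu\phi_k+\bar\phi_k\cdot(H^2{\sf c}+\mu^2)\phi_k\Big]+\frac12\sum_{k=0}^{s-1}Z_{k+1}\,C_k\cdot C_k\,.
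\label{eq:Lfree}
\ee
This is polynomial in $m^2$ and has at most one derivative on each field. By continuity, the invariance also holds at the masses~\eqref{eq:pmmass}.

\paragraph{Spectrum:} Call $\phi$ \emph{reduced} if $\phi_k^T=0$ for all $k<s$. The map $\xi_k\mapsto(G\xi)_k^T=\xi_k+(\grad\xi_{k-1})^T$ is triangular with unit diagonal. Every $\phi$ is therefore brought to reduced form by a unique local transformation, and restricting the action to reduced fields loses no equations.

Away from the masses~\eqref{eq:pmmass}, those equations are $(\Delta_L+\mu^2)\phi=GC$. For reduced $\phi$, their traceless parts with $k<s$ read $C_k+(\grad C_{k-1})^T=0$, so $C=0$. Now $\phi_0=0$, and also $\phi_1=0$ if $s\geq2$. If $\phi_k=\phi_{k+1}=0$, then $C_k=0$ gives $\tr\phi_{k+2}=0$. By induction all $\phi_{k<s}$ vanish and $\phi_s$ is traceless. Including $C_{s-1}=0$, we are left with
\be
\tr\phi_s=0\,,\qquad\dv\phi_s=0\,,\qquad(\Delta_L+\mu^2)\phi_s=0\,.
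\label{eq:FP}
\ee
These equations describe one massive spin-$s$ field. It is unitary if and only if $m^2>m^2_{s,0}$~\cite{Higuchi,Deser,Zinoviev}, which is when all the $Z_k$ are positive.

\paragraph{Gauge fields:} At $m^2=m^2_{s,t}$ we have $r_t=0$, and~\eqref{eq:Lfree} no longer depends on $\phi_0,\ldots,\phi_t$. What remains is the Lagrangian of the depth-$t$ gauge field~\cite{Zinoviev}. We denote its reduced components by $A=(\phi_{t+1},\ldots,\phi_s)$. The transformations that keep $A$ reduced have parameters $\xi(\epsilon)$ given by
\be
\xi_{k<t}=0\,,\qquad\xi_t=\epsilon\,,\qquad\xi_k=-(\grad\xi_{k-1})^T\quad(t<k<s)\,.
\ee
Writing $G_0$ for $G$ at this mass, they define the operator of Section~\ref{sec:fractons},
\be
(\cD\epsilon)_k\equiv\big(G_0\,\xi(\epsilon)\big)_k\,,\qquad t<k\leq s\,.
\label{eq:calD}
\ee
For $(s,t)=(2,0)$ this is $-(\grad^2+H^2\sg)\epsilon$, the usual PM transformation up to normalization. For the first intermediate depth, $(s,t)=(3,1)$, it is
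\be
(\cD\epsilon)_3=-\Big(\grad^2+H^2\sg-\frac1D\,\sg\grad\dv\Big)\epsilon\,,\qquad(\cD\epsilon)_2=\frac1D\,\sg\dv\epsilon\,.
\ee

\subsection{Gauging and the Higgs phase}

In addition to $(\sigma,\chi)$, the matter sector contains neutral auxiliary fields $\eta=(\eta_2,\ldots,\eta_t)$. Each $\eta_k$ is $\sg$ times a traceless tensor of rank $k-2$, and there are none for $t\leq1$. They are exactly the components that $A$ lacks in order to be a general reduced field. The combination
\be
\psi\equiv A+\frac1q\Big[\eta-\cD\Big(\frac\chi\sigma\Big)\Big]
\ee
is reduced and gauge invariant. With $N=s-t+2$, our action is
\be
\boxed{
\begin{aligned}
S=\int\rd^Dx\sqrt{-g}\,\Big[&{\cal L}(m^2_{s,t};A)-\tfrac12(\nabla\sigma)^2-V(\sigma)\\
&+{\cal L}(m^2_{s,t}+q^2\sigma^{2N};\psi)-{\cal L}(m^2_{s,t};\psi)\Big]\,.
\end{aligned}}
\label{eq:S}
\ee
Here $V$ is a polynomial, for example an even quartic. For $s=2$ the second line is a Fierz--Pauli mass term, with no derivatives on $\psi$. One can then lower $N$ by one, which gives~\eqref{eq:S2} up to the normalization of the fields.

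\paragraph{Polynomiality and gauge invariance:} By~\eqref{eq:covD}, the gauge-invariant quantity
\be
\Xi\equiv q\sigma^{N-1}\psi=\sigma^{N-1}\eta-\sD
\ee
is a polynomial. So are
\be
q\sigma^N\psi=\sigma\Xi\,,\qquad q\sigma^N\nabla_\mu\psi=\sigma\nabla_\mu\Xi-(N-1)\,\Xi\,\nabla_\mu\sigma\,.
\label{eq:blocks}
\ee
Since~\eqref{eq:Lfree} is polynomial in $m^2$, the second line of~\eqref{eq:S} is a finite sum of terms $(q^2\sigma^{2N})^j$, $j\geq1$, each multiplying a quadratic form in $\psi$ and $\nabla\psi$. One factor of $q^2\sigma^{2N}$ converts this into a quadratic form in the quantities~\eqref{eq:blocks}. The second line is therefore a gauge-invariant polynomial in the fields, their derivatives and $q$. The first line is the free gauge theory together with the neutral scalar, so the whole action is gauge invariant, including at $\sigma=0$.

\paragraph{The two phases:} The second line of~\eqref{eq:S} is quadratic in $\Xi$. Every critical point of $V$ therefore gives an exact dS-invariant solution with $A=\chi=\eta=0$.

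About $\sigma=0$, the second line starts at order $2N$ in the fields. The quadratic action is that of the depth-$t$ gauge field and a free scalar.

About $\sigma=v\neq0$, we use $\epsilon$ to set $\chi=0$. Then $\psi=A+\eta/q$ is a general reduced field, and ${\cal L}(m^2_{s,t};\psi)={\cal L}(m^2_{s,t};A)$. The full action becomes
\be
S=\int\rd^Dx\sqrt{-g}\,\Big[{\cal L}(m^2_{s,t}+q^2\sigma^{2N};\psi)-\tfrac12(\nabla\sigma)^2-V(\sigma)\Big]\,.
\label{eq:Su}
\ee
Its quadratic part is~\eqref{eq:Sfree} at the mass~\eqref{eq:main}, plus a decoupled scalar with $m_\sigma^2=V''(v)$. Unless this mass coincides with another of the values~\eqref{eq:pmmass}, the equations reduce to~\eqref{eq:FP}. The spectrum is then one massive spin-$s$ field and the radial mode, and none of the auxiliary fields propagates. At a nondegenerate minimum of $V$, this spectrum is unitary exactly when
\be
q^2v^{2N}>m^2_{s,0}-m^2_{s,t}=t(t+D-3)H^2\,.
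\label{eq:threshold}
\ee
This establishes the main result. The threshold is set by representation theory, so no dS-invariant mechanism can produce a unitary, fully massive field with a smaller shift.

\paragraph{Energy scales:} Let $\Delta m^2\equiv q^2v^{2N}$ and take $V=m_\sigma^2(\sigma^2-v^2)^2/(8v^2)$. Writing $\sigma=v+\delta\sigma$, the mass parameter in~\eqref{eq:Su} is $m^2_{s,t}+\Delta m^2(1+\delta\sigma/v)^{2N}$. At fixed $H$, $\Delta m^2$ and $m_\sigma$, the propagators do not depend on $v$, and every vertex with $j$ legs is proportional to $v^{2-j}$. For example, on transverse traceless fields the cubic coupling is
\be
-\frac{N\Delta m^2}{v}\,\delta\sigma\;\phi_s\cdot\phi_s\,,
\ee
which is proportional to the generated squared mass, as for an ordinary Higgs boson. The strong coupling scale therefore grows without bound as $v\to\infty$ at fixed masses, and~\eqref{eq:threshold} can be satisfied well within the EFT. The same scaling, with $\sigma_*$ in place of $v$, applies to any finite stretch of the rolling solution in Section~\ref{sec:spin2}.

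\subsection{The Goldstone field}

It remains to identify the mode that has been absorbed. Setting $q=0$ in the polynomial action decouples $A$ and leaves a fracton theory with global symmetry $\chi\mapsto\chi+\epsilon\sigma$, $\epsilon\in{\cal V}$. Its quadratic action about the condensate, apart from the radial mode, is $v^{2N}S'[\eta-\cD\theta]$. Here a prime denotes $\partial/\partial m^2$ at $m^2_{s,t}$.

Define $\lambda\equiv\eta-\cD\theta+G_0\,\xi(\theta)$. By~\eqref{eq:calD}, its components are
\be
\lambda_{k>t}=0\,,\qquad\lambda_t=\theta+\eta_t\,,\qquad\lambda_{k<t}=\eta_k\,,
\ee
with $\eta_0=\eta_1=0$, so $\lambda$ is a reduced field of spin $t$. St\"uckelberg invariance at a general mass gives
\be
S_{m^2}[\eta-\cD\theta]=S_{m^2}\big[\lambda+(G-G_0)\xi(\theta)\big]\,.
\ee
At $m^2_{s,t}$ the action is quadratic in the components with $k>t$ alone, so it is stationary at $\lambda$. Differentiating with respect to $m^2$ therefore gives $S'[\eta-\cD\theta]=S'[\lambda]$.

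In $S_{m^2}[\lambda]$, the term containing $C_t=r_t\theta$ is of second order in $m^2-m^2_{s,t}$, and every other term has an overall factor $Z_t$. Hence $S'[\lambda]$ is $Z_t'$ times an action of the form~\eqref{eq:Sfree} with top rank $t$. Its coefficients obey~\eqref{eq:rec} with $r_t=0$, so it is precisely the massive spin-$t$ action with the same $\mu^2$. The normalization $Z_t'$ is positive, because $r_k>0$ for $t<k<s$. The mass is $\mu^2$ for $t=0$ and $r_{t-1}$ for $t\geq1$, which gives
\be
m_\theta^2=\begin{cases}-(s-1)(s+D-2)H^2\,,&t=0\,,\\[2pt]-(s-t+1)(s+t+D-4)H^2\,,&t\geq1\,.\end{cases}
\ee
These are the masses of the shift-symmetric spin-$t$ fields of level $s-t-1$~\cite{Shift}. For $(s,t)=(2,0)$ we recover the dS galileon that appears in~\cite{HJ}.

For $t\geq1$ the Goldstone field lies below its own unitarity bound. In dS these fractons are thus healthy only after they have been gauged with a charge satisfying~\eqref{eq:threshold}. The algebra of this section also holds in AdS, with $H^2\to-1/L^2$, where massive fields are unitary for $m^2>0$. There, \eqref{eq:S} with $t=s-1$ gives a unitary tree-level Higgs spectrum for every spin and any $q\neq0$.

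\section{Conclusions}
\label{sec:conc}

Every symmetric bosonic gauge field in de Sitter space, massless or partially massless, can be Higgsed by a finite multiplet on which its symmetry acts linearly. The two obstacles raised in~\cite{HJ} are resolved in different ways. Covariance forces the symmetry to act nilpotently when $t\geq1$, and the resulting shear multiplet has a polynomial action. The Higuchi gap can be jumped at weak coupling for every spin, and for the graviton it can also be crossed continuously by a rolling condensate.

The construction has limits. For $s\geq3$ we have determined the spectrum about the vacua, but we have not shown that the constraints persist nonperturbatively when $\sigma$ varies. It would be interesting to know whether additional couplings can produce a higher-spin version of~\eqref{eq:zmunu}. The relative coefficients in~\eqref{eq:S} are tuned, as in Fierz--Pauli theory, and we have not studied their renormalization. We also make no claim of an ultraviolet completion. In flat space, scalars and vectors cannot improve on the best high-energy growth of massive graviton amplitudes~\cite{BHR}.

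Finally, we have not extended the quasi-topological description and edge modes of~\cite{HJ} to $t\geq1$. The action~\eqref{eq:S} provides a Landau--Ginzburg theory from which they could be derived, and the case of the massless graviton seems the most worthwhile.

\end{document}
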